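\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\CPM}{CPM}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cont}{\mathfrak{c}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complexity and classification of spaces of metrics]
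{Moduli Spaces of Metrics: the Souslin Property and Topological Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metrizable space $X$, let $\Met(X)$ be the space of compatible metrics with the topology of uniform convergence. Ishiki showed that if $\Met(X)$ is Borel in the space of continuous pseudometrics, then $X$ is $\sigma$-compact. We reach the same conclusion, in ZFC, when $\Met(X)$ is merely Souslin. We also prove that $\Met(X)$ is co-Souslin exactly when $X$ is analytic, and hereditarily Baire exactly when $X$ has the Menger property for countable covers. We then classify $\Met(X)$ for all noncompact separable $X$: the spaces $\Met(X)$ and $\Met(Y)$ are homeomorphic if and only if each of $X$ and $Y$ is a continuous image of a closed subspace of the product of the other with a $\sigma$-compact space. In particular, all analytic spaces that are not $\sigma$-compact have homeomorphic spaces of metrics.
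\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonempty metrizable space. The set $\CPM(X)$ of continuous pseudometrics on $X$ is topologized by the extended distance
\[
 \D(d,e)=\sup_{x,y\in X}|d(x,y)-e(x,y)|.
\]
Its subspace $\Met(X)$ consists of the metrics that induce the topology of $X$. The \emph{component} of $d\in\Met(X)$ is
\[
 \CC(d)=\{e\in\Met(X)\mid \D(d,e)<\infty\}.
\]

Koshino proved that the component of bounded metrics is completely metrizable when $X$ is $\sigma$-compact, and that it is then homeomorphic to a Hilbert space if $X$ is infinite \cite{koshino-top}. He later showed that, for separable $X$, complete metrizability implies $\sigma$-compactness \cite{koshino-borel}. Uda treated the discrete space of cardinality $\aleph_1$ \cite{uda}, and Ishiki and Uda proved that $\Met(X)$ is non-Borel for every nonseparable $X$ \cite{ishiki-uda}. The strongest result in this direction is due to Ishiki \cite[Theorems~1.1 and~1.2]{ishiki-borel}: if $\Met(X)$, or one of its components, is Borel in $\CPM(X)$, then $X$ is $\sigma$-compact. This leaves two questions about spaces $X$ that are not $\sigma$-compact. How complicated is $\Met(X)$, and how does its topological type depend on $X$?

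Our first theorem weakens Borelness to the Souslin property. Let $\N=\omega^\omega$. A subset of a metrizable space $P$ is \emph{Souslin} if it is the projection of a closed subset of $P\times\N$, and \emph{co-Souslin} if its complement is Souslin. Every Borel set has both properties. A metrizable space is \emph{analytic} if it is empty or a continuous image of $\N$.

\begin{theorem}\label{thm:souslin}
For a metrizable space $X$ and $d\in\Met(X)$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\Met(X)$ is Souslin in $\CPM(X)$.
\item\label{S2} $\CC(d)$ is Souslin in $\CPM(X)$.
\item\label{S3} $\CC(d)\cap C$ is analytic for every compact $C\subseteq\CPM(X)$.
\item\label{S4} $X$ is $\sigma$-compact.
\item\label{S5} $\Met(X)$ is completely metrizable.
\end{enumerate}
Moreover, each of $\Met(X)$ and $\CC(d)$ is co-Souslin in $\CPM(X)$ if and only if $X$ is analytic.
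\end{theorem}

The last assertion shows that ``Souslin'' cannot be replaced by ``co-Souslin'' in \ref{S1}.

The space $\Met(X)$ is always Baire \cite{ishiki-baire}. We next decide when it is \emph{hereditarily Baire}, that is, when all its closed subspaces are Baire. Call $X$ \emph{countably Menger} if, from every sequence of countable open covers, one can select finite subfamilies that together cover $X$. For separable $X$ this is the usual Menger property.

\begin{theorem}\label{thm:menger}
For a metrizable space $X$ and $d\in\Met(X)$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\Met(X)$ is hereditarily Baire.
\item\label{H2} $\CC(d)$ is hereditarily Baire.
\item\label{H3} $X$ is countably Menger.
\end{enumerate}
If they fail, then every co-Souslin subset of every metrizable space $P$ is the inverse image of $\CC(d)$ under a continuous map $P\to\CPM(X)$.
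\end{theorem}

This is a counterpart of a theorem of Gartside, Medini and Zdomskyy on hyperspaces of compact sets; see \cite[Corollary~1.2]{krupski}.

Our main result answers the second question for separable spaces. Write $X\preceq Y$ if $X$ is a continuous image of a closed subspace of $S\times Y$ for some $\sigma$-compact metrizable space $S$. All nonempty $\sigma$-compact spaces form the lowest class of this relation.

\begin{theorem}\label{thm:classification}
Let $X$ and $Y$ be noncompact separable metrizable spaces.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $\Met(X)$ embeds as a closed subspace of $\Met(Y)$ if and only if $X\preceq Y$.
\item\label{T2} $\Met(X)$ is homeomorphic to $\Met(Y)$ if and only if $X\preceq Y$ and $Y\preceq X$. If these relations hold and $X$ is not $\sigma$-compact, then some homeomorphism $\CPM(X)\to\CPM(Y)$ carries $\Met(X)$ onto $\Met(Y)$.
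\item\label{T3} $\Met(X)$ is topologically homogeneous and has exactly $\cont$ components.
\end{enumerate}
\end{theorem}

For infinite compact $X$, the space $\Met(X)$ is already known to be homeomorphic to $\ell_2$ \cite{koshino-top}. Assertion \ref{T2} is false without separability (Remark~\ref{rem:nonseparable}), and we do not classify $\Met(X)$ for nonseparable $X$.

\begin{corollary}\label{cor:types}
Let $X$ range over the noncompact separable metrizable spaces.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Met(X)$ is homeomorphic to $\Met(\N)$ if and only if $X$ is analytic and not $\sigma$-compact.
\item The spaces $\Met(X)$ have exactly $2^{\cont}$ topological types.
\item Assume projective determinacy. For projective $X$, put $n(X)=0$ if $X$ is $\sigma$-compact, and otherwise let $n(X)$ be the least $n\geq1$ such that $X$ is $\boldsymbol{\Sigma}^1_n$. Then $n(X)$ is a complete invariant for the topological type of $\Met(X)$.
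\end{enumerate}
\end{corollary}

For instance, $\Met(\ell_2)$, $\Met(\mathbb{R}\setminus\mathbb{Q})$ and $\Met(\mathbb{Q}^\omega)$ are mutually homeomorphic.

Let us describe the proofs. The set of noncompatible pseudometrics is the projection of an $F_\sigma$ subset of $\CPM(X)\times X$, and this gives all the upper bounds. For the lower bounds we make a closed discrete sequence converge to a point of $X$, an idea of Koshino \cite{koshino-borel}. The corresponding families in \cite{koshino-borel,ishiki-borel} are indexed by points of a completion. We index ours by compact sets, so that a theorem of Christensen and Saint Raymond applies. This gives Theorem~\ref{thm:souslin} without metric extensors and without a case distinction on the complexity of $X$.

For Theorem~\ref{thm:classification} we need much more: families that realize the projection of any $F_\sigma$ subset of $P\times X$ and that approximate a prescribed family. The obstacle is that a sum of noncompatible pseudometrics is usually compatible. We overcome it by constructing a dense convex cone of \emph{flat} pseudometrics, which all fail to be compatible along the same sequences. A back-and-forth argument from the theory of absorbing sets \cite{bestvina-mogilski,brz} then produces the homeomorphisms.

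\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:family} relates compatibility to projections, and Section~\ref{sec:char} deduces Theorems~\ref{thm:souslin} and~\ref{thm:menger}. Section~\ref{sec:flat} contains the approximation result, which is applied in Section~\ref{sec:class} to prove Theorem~\ref{thm:classification} and Corollary~\ref{cor:types}.

\medskip
\noindent\textbf{Conventions and notation.}
All spaces are metrizable, and $X$ and $Y$ are nonempty. We work in ZFC except in Corollary~\ref{cor:types}(3). The Hilbert cube is $Q=\prod_{j\geq1}[0,1]$, and $\cont=2^{\aleph_0}$. For $F\subseteq P\times X$, its projection to $P$ is $\pr F$. The infimum of the empty set is $\infty$.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and lists the tools from descriptive set theory and infinite-dimensional topology.

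\subsection{Metrics and components}
The metric $\min\{1,\D\}$ on $\CPM(X)$ is complete. Put
\[
 \Deg(X)=\CPM(X)\setminus\Met(X),\qquad
 \PP_d=\{e\in\CPM(X)\mid\D(d,e)<\infty\}.
\]
A continuous pseudometric $e$ is compatible exactly when $e(y_m,x)\to0$ always implies $y_m\to x$. Hence
\begin{equation}\label{eq:sum}
 \Met(X)+\CPM(X)\subseteq\Met(X).
\end{equation}
Adding a bounded compatible metric shows that the clopen sets $\PP_d$ with $d\in\Met(X)$ cover $\CPM(X)$. The set $\PP_d-d$ is closed and convex in the Banach space of bounded continuous functions on $X^2$, and $\CC(d)-d$ is a convex subset of it.

For $d\in\Met(X)$ and a nonempty closed set $B\subseteq X$, collapsing $B$ gives the continuous pseudometric
\[
 d_B(x,y)=\min\{d(x,y),\,d(x,B)+d(y,B)\}.
\]
It vanishes on $B^2$ and satisfies $\D(d_B,d)\leq\diam_dB$. Following \cite[Section~5]{ishiki-borel}, we use it to stay inside a given component.

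\subsection{Projections and Souslin sets}
For a space $P$, define
\[
 \E_X(P)=\{\pr F\mid F\text{ is }F_\sigma\text{ in }P\times X\}.
\]
These classes contain the $F_\sigma$ sets and are stable under countable unions and continuous inverse images. Projection along a compact factor is a closed map, so projection along a $\sigma$-compact factor preserves $F_\sigma$ sets. Thus $\E_X(P)$ consists of the $F_\sigma$ sets when $X$ is $\sigma$-compact. Since $\omega\times\N$ is homeomorphic to $\N$, the class $\E_\N(P)$ consists of the Souslin sets. In a Polish space these are the analytic sets.

\begin{lemma}\label{lem:order}
If $X\preceq Y$, then $\E_X(P)\subseteq\E_Y(P)$ for every $P$. If $X\subseteq Q$, then $X\preceq Y$ if and only if $X\in\E_Y(Q)$.
\end{lemma}

\begin{proof}
Let $L$ be closed in $S\times Y$, with $S$ $\sigma$-compact, and let $\pi\colon L\to X$ be a continuous surjection. If $F$ is $F_\sigma$ in $P\times X$, then $\{(t,l)\in P\times L\mid(t,\pi(l))\in F\}$ is $F_\sigma$ in $P\times S\times Y$. Projecting along $S$ gives an $F_\sigma$ subset of $P\times Y$ whose projection is $\pr F$.

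Let $X\subseteq Q$. The diagonal is closed in $Q\times X$, so $X\in\E_X(Q)$, and $X\preceq Y$ implies $X\in\E_Y(Q)$. Conversely, let $X=\bigcup_n\pr F_n$ with $F_n$ closed in $Q\times Y$. Then $X$ is a continuous image of the closed subset $\bigcup_n\{n\}\times F_n$ of $(\omega\times Q)\times Y$.
\end{proof}

Let $\K(Z)$ denote the space of nonempty compact subsets of $Z$ with the Vietoris topology.

\begin{theorem}[Christensen, Saint Raymond \cite{christensen,saint-raymond}]\label{thm:christensen}
If $Z$ is separable and $\K(Z)$ is analytic, then $Z$ is Polish.
\end{theorem}

\begin{theorem}[Hurewicz; see \cite{vandouwen} and {\cite[Theorem~21.18]{kechris}}]\label{thm:hurewicz}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A metrizable space fails to be hereditarily Baire if and only if it has a nonempty countable closed subspace without isolated points.
\item If an analytic subset $S$ of a Polish space $C$ is not $F_\sigma$, then there is a compact $K\subseteq C$ such that $K\cap S$ is homeomorphic to $\N$.
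\end{enumerate}
\end{theorem}

\subsection{Hilbert spaces and $Z$-sets}
In the next statement we use Anderson's homeomorphism between $\ell_2$ and $\prod_{j\geq1}(0,1)$.

\begin{theorem}[Bowers \cite{bowers}]\label{thm:bowers}
Every nonempty, nowhere locally compact, separable metrizable space is homeomorphic to a dense subspace of $\prod_{j\geq1}(0,1)$.
\end{theorem}

\begin{theorem}[Banakh--Cauty {\cite[Theorem~2]{banakh-cauty}}]\label{thm:convex}
Every nonseparable completely metrizable convex subset of a Banach space is homeomorphic to a Hilbert space.
\end{theorem}

In particular, $\ell_\infty$ is homeomorphic to $\ell_2(\cont)$. Let $H$ be any space homeomorphic to $\ell_2(\cont)$. A closed set $Z\subseteq H$ is a \emph{$Z$-set} if the maps avoiding $Z$ are dense in the space $C(Q,H)$ of continuous maps. By the Baire theorem in $C(Q,H)$, a closed set covered by countably many $Z$-sets is a $Z$-set. A \emph{$Z$-embedding} is an embedding whose image is a $Z$-set. For a cover $\mathcal U$, two maps are \emph{$\mathcal U$-close} if their values at each point lie in a common member of $\mathcal U$. We need the standard approximation and unknotting theorems.

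\begin{theorem}[see \cite{sakai,torunczyk}]\label{thm:zsets}
Let $\mathcal U$ be an open cover of $H$.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{Z1} Let $P$ be completely metrizable of weight at most $\cont$, and let $f\colon P\to H$ be a continuous map that restricts to a $Z$-embedding of a closed set $P_0$. Then some $Z$-embedding $P\to H$ is $\mathcal U$-close to $f$ and agrees with $f$ on $P_0$.
\item\label{Z2} There is an open cover $\mathcal V$ of $H$ with the following property. If $K\subseteq H$ is a $Z$-set and a $Z$-embedding $f\colon K\to H$ is $\mathcal V$-close to the inclusion, then $f$ extends to a homeomorphism of $H$ that is $\mathcal U$-close to the identity.
\end{enumerate}
\end{theorem}

Suppose that $X$ is noncompact. Choose a discrete family of open sets $U_0,U_1,\ldots$ and points $a_i\in U_i$. For $i\geq1$, choose a continuous $\beta_i\colon X\to[0,1]$ that equals $1$ at $a_i$ and vanishes outside $U_i$. A sequence $\xi=(\xi_i)_{i\geq1}$ of nonnegative reals defines the continuous pseudometric
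\begin{equation}\label{eq:bumps}
 v_\xi(x,y)=\sum_{i\geq1}\xi_i\,|\beta_i(x)-\beta_i(y)|,
\end{equation}
and
\begin{equation}\label{eq:bump-estimates}
 v_\xi(a_i,a_0)=\xi_i,\qquad
 \|\xi-\eta\|_\infty\leq\D(v_\xi,v_\eta)\leq2\|\xi-\eta\|_\infty.
\end{equation}

\begin{lemma}\label{lem:hilbert}
Let $X$ be noncompact and separable, and let $d\in\Met(X)$. Then $\Met(X)$ has exactly $\cont$ components, and $\PP_d$ is homeomorphic to $\ell_2(\cont)$. If $\CC(d)$ is completely metrizable, then it too is homeomorphic to $\ell_2(\cont)$.
\end{lemma}

\begin{proof}
Separability gives $|\CPM(X)|\leq\cont$. The metrics $d+v_{(t,2t,3t,\ldots)}$, $t\geq0$, lie in distinct components. The metrics $d+v_\xi$ with all $\xi_i\in\{0,1\}$ form a $1$-separated subset of $\CC(d)$ of cardinality $\cont$. Hence $\CC(d)$ and $\PP_d$ have weight $\cont$, and Theorem~\ref{thm:convex} applies.
\end{proof}

\section{A family of pseudometrics associated with a closed relation}\label{sec:family}
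We show that $\Deg(X)$ is a projection along $X$. Conversely, projections of closed sets are continuous inverse images of $\Deg(X)$.

\begin{lemma}\label{lem:upper}
For every $X$, we have $\Deg(X)\in\E_X(\CPM(X))$.
\end{lemma}

\begin{proof}
Fix $\rho\in\Met(X)$, and let $G_n$ be the set of pairs $(e,x)\in\CPM(X)\times X$ such that
\[
 \inf\{e(x,y)\mid \rho(x,y)\geq2^{-n}\}=0.
\]
Then $\Deg(X)=\pr\bigcup_nG_n$. Let $(e_k,x_k)\in G_n$ converge to $(e,x)$. Choose $y_k$ with $\rho(x_k,y_k)\geq2^{-n}$ and $e_k(x_k,y_k)<2^{-k}$. Eventually $\rho(x,y_k)\geq2^{-n-1}$, while
\[
 e(x,y_k)\leq e(x,x_k)+\D(e,e_k)+2^{-k}\to0.
\]
Thus $\cl G_n\subseteq G_{n+1}$, and $\bigcup_nG_n$ is $F_\sigma$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $d\in\Met(X)$, let $B\subseteq X$ be a closed noncompact set of finite $d$-diameter, and let $\epsilon>0$. For every space $P$ and every closed $F\subseteq P\times B$, there is a continuous map $h\colon P\to\PP_d$ such that
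\[
 h^{-1}(\Deg(X))=\pr F
 \quad\text{and}\quad
 \D(h(t),d)\leq\diam_dB+\epsilon\quad(t\in P).
\]
\end{lemma}

\begin{proof}
Choose distinct points $b_m\in B$ forming a closed discrete set, and a continuous $\chi\colon X\to(0,1]$ with $\chi(b_m)\to0$. Put $\rho=\min\{d,1\}$. Give $P\times X$ the sum of $\rho$ and a compatible metric on $P$. Define
\begin{align*}
 \psi_t(x)&=\chi(x)\min\{1,\dist((t,x),F)\},\\
 c_t(x,y)&=|\psi_t(x)-\psi_t(y)|
   +\sup_{w\in X}|\psi_t(x)\rho(x,w)-\psi_t(y)\rho(y,w)|.
\end{align*}
Each $c_t$ is a continuous pseudometric bounded by $2$, and $t\mapsto c_t$ is $4$-Lipschitz. The map $h(t)=d_B+(\epsilon/2)c_t$ is therefore continuous and satisfies the required estimate.

Suppose that $t\notin\pr F$. Then $\psi_t>0$ on $X$. If $c_t(y_m,x)\to0$, then $\psi_t(y_m)\to\psi_t(x)>0$, and the choice $w=x$ gives $\psi_t(y_m)\rho(y_m,x)\to0$. Hence $y_m\to x$. Thus $c_t$ is compatible, and so is $h(t)$ by \eqref{eq:sum}.

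Suppose that $(t,x)\in F$. Then $x\in B$ and $\psi_t(x)=0$, so $h(t)(b_m,x)\leq\epsilon\chi(b_m)\to0$. Since $(b_m)$ does not converge in $X$, the pseudometric $h(t)$ is not compatible.
\end{proof}

\section{The characterization theorems}\label{sec:char}
We now choose suitable relations $F$ in Lemma~\ref{lem:lower} and prove Theorems~\ref{thm:souslin} and~\ref{thm:menger}.

\subsection{Souslin and co-Souslin spaces of metrics}
The following observation lets us treat separable and nonseparable spaces together. Bernstein sets play a similar role in \cite{ishiki-uda}.

\begin{lemma}\label{lem:image}
If a space $B_0$ is not $\sigma$-compact \textup{(}respectively, not analytic\textup{)}, then there are a closed $B\subseteq B_0$ and a continuous $f\colon B\to Q$ such that $f(B)$ is not $\sigma$-compact \textup{(}respectively, not analytic\textup{)}.
\end{lemma}

\begin{proof}
If $B_0$ is separable, embed $B=B_0$ in $Q$. Otherwise take a closed discrete $B\subseteq B_0$ of cardinality $\aleph_1$ and inject it into a Bernstein subset of $Q$. The image is uncountable and contains no Cantor set, so it is not analytic.
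\end{proof}

\begin{proposition}\label{prop:nonanalytic}
Let $d\in\Met(X)$ and $\epsilon>0$. Suppose that $B_0\subseteq X$ is closed, has finite $d$-diameter, and is not $\sigma$-compact. Then there is a compact $C\subseteq\PP_d$ such that $C\cap\Met(X)$ is not analytic and $\D(e,d)\leq\diam_dB_0+\epsilon$ for all $e\in C$.
\end{proposition}

\begin{proof}
Take $B$ and $f$ from Lemma~\ref{lem:image}. The set $B$ is noncompact, and
\[
 F=\{(K,x)\in\K(Q)\times B\mid f(x)\in K\}
\]
is closed. Lemma~\ref{lem:lower} gives a continuous $h\colon\K(Q)\to\PP_d$ with
\[
 h^{-1}(\Met(X))=\K(Q\setminus f(B)).
\]
Let $C=h(\K(Q))$. If $C\cap\Met(X)$ were analytic, then $\K(Q\setminus f(B))$ would be analytic. By Theorem~\ref{thm:christensen}, $Q\setminus f(B)$ would be Polish, hence $G_\delta$ in $Q$. Then $f(B)$ would be $\sigma$-compact, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:souslin}]
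Intersecting with closed sets gives \ref{S1}$\Rightarrow$\ref{S2}$\Rightarrow$\ref{S3}. If $X$ is not $\sigma$-compact, then neither is some closed $d$-ball, so Proposition~\ref{prop:nonanalytic} gives \ref{S3}$\Rightarrow$\ref{S4}. If $X$ is $\sigma$-compact, then $\Deg(X)$ is $F_\sigma$ by Lemma~\ref{lem:upper}, and \ref{S5} follows. A completely metrizable subspace is $G_\delta$ and hence Souslin, so \ref{S5} implies \ref{S1}.

If $X$ is analytic, then $X\preceq\N$, and $\Deg(X)$ is Souslin by Lemmas~\ref{lem:order} and~\ref{lem:upper}. Thus $\Met(X)$ and $\CC(d)$ are co-Souslin. If $X$ is not analytic, then neither is some closed $d$-ball. Take $B$ and $f$ for this ball from Lemma~\ref{lem:image}, and apply Lemma~\ref{lem:lower} to $\{(f(x),x)\mid x\in B\}\subseteq Q\times B$. The inverse image of both $\Met(X)$ and $\CC(d)$ is $Q\setminus f(B)$, which is not co-Souslin.
\end{proof}

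\subsection{The hereditary Baire property}
A space is countably Menger exactly when, for every sequence of increasing open covers $(U^n_k)_{k\in\omega}$, $n\in\omega$, there is $\tau\in\N$ such that the sets $U^n_{\tau(n)}$ cover it. Splitting the indices $n$ into infinitely many infinite sets shows that the property is preserved by countable unions. The covers $U^n_k=\{\sigma\mid\sigma(n)\leq k\}$ show that $\N$ is not countably Menger.

\begin{lemma}\label{lem:menger}
If $X$ is countably Menger and $K$ is compact, then every $S\in\E_X(K)$ is countably Menger.
\end{lemma}

\begin{proof}
We may assume that $S=\pr F$ with $F$ closed. For each $n$, let $(V^n_k)_k$ be an increasing sequence of open subsets of $K$ covering $S$. The sections $F^x=\{t\mid(t,x)\in F\}$ are compact subsets of $S$. Since $K$ is compact, the sets $U^n_k=\{x\mid F^x\subseteq V^n_k\}$ are open. For each $n$ they form an increasing cover of $X$. If the sets $U^n_{\tau(n)}$ cover $X$, then the sets $V^n_{\tau(n)}$ cover $S$.
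\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Assume \ref{H3}, and suppose that \ref{H1} fails. By Theorem~\ref{thm:hurewicz}(1), $\Met(X)$ has a nonempty countable closed subset $E$ without isolated points. Its closure $C$ in $\CPM(X)$ is Polish and has no isolated points. The set $C\setminus E=C\cap\Deg(X)$ is $G_\delta$ in $C$, and it is not $F_\sigma$ by the Baire theorem. Theorem~\ref{thm:hurewicz}(2) gives a compact $K\subseteq C$ such that $K\cap\Deg(X)$ is homeomorphic to $\N$. This contradicts Lemmas~\ref{lem:upper} and~\ref{lem:menger}. Thus \ref{H3} implies \ref{H1}, which clearly implies \ref{H2}.

Now assume that \ref{H3} fails. Some closed $d$-ball $B$ is not countably Menger, and in particular is noncompact. Let the increasing open covers $(U^n_k)_k$ of $B$ witness this. Put $W=(\omega+1)^\omega$, a compact space containing $\N$, and
\[
 M=\{(\tau,x)\in W\times B\mid x\notin U^n_k\text{ for all }n,k\in\omega\text{ with }k\leq\tau(n)\}.
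\]
The set $M$ is closed, and its projection to $W$ is exactly $\N$. Let $S=\pr G$, where $G$ is closed in $P\times\N$, and let $\overline G$ be the closure of $G$ in $P\times W$. By compactness of $W$,
\[
 F=\{(t,x)\mid(t,\tau)\in\overline G\text{ and }(\tau,x)\in M\text{ for some }\tau\in W\}
\]
is closed in $P\times B$. Since $\overline G\cap(P\times\N)=G$, we have $\pr F=S$. Lemma~\ref{lem:lower} gives a continuous $h$ with $h^{-1}(\CC(d))=P\setminus S$. This proves the last assertion of the theorem.

Take $P=[0,1]$ and $S=P\setminus\mathbb Q$. Then $h(P)\cap\CC(d)=h(P\cap\mathbb Q)$ is countable and closed in $\CC(d)$. If it had an isolated point, then $h$ would be constant on the rationals of some interval, and hence on that interval. This is impossible because $h^{-1}(\CC(d))$ contains no irrational number. Thus \ref{H2} fails.
\end{proof}

\begin{remark}
There are Menger sets of reals that are not $\sigma$-compact \cite{fremlin-miller}. Hence $\Met(X)$ can be hereditarily Baire without being Souslin. A discrete space is countably Menger exactly when its cardinality is less than the dominating number $\mathfrak d$. For discrete $X$ of cardinality $\aleph_1$, it is therefore independent of ZFC whether $\Met(X)$ is hereditarily Baire.
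\end{remark}

\section{Flat pseudometrics}\label{sec:flat}
Throughout this section, $X$ is separable and not $\sigma$-compact. We show that any continuous family in $\PP_d$ can be perturbed so that it is noncompatible precisely on a prescribed set in $\E_X(P)$.

\subsection{A dense convex cone}
Let $X^*$ be the closed set of points that have no $\sigma$-compact neighborhood. By the Lindel\"of property, $X\setminus X^*$ is $\sigma$-compact, so $X^*\neq\emptyset$. The space $X^*$ is nowhere locally compact: the union of $X\setminus X^*$ and a compact neighborhood in $X^*$ would be a $\sigma$-compact neighborhood in $X$. By Theorem~\ref{thm:bowers}, we may identify $X^*$ with a dense subset of $Q$ all of whose points have all coordinates in $(0,1)$.

Extend the inclusion of $X^*$ to a continuous map $u=(u_j)_{j\geq1}\colon X\to Q$. Choose $\rho\in\Met(X)$ with $\rho\leq1$ for which $u$ is uniformly continuous. For $x\in X^*$ and $y_m\in X$, we then have
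\begin{equation}\label{eq:convergence}
 u(y_m)\to x\text{ in }Q\ \text{ and }\ \rho(y_m,X^*)\to0
 \quad\Longrightarrow\quad y_m\to x\text{ in }X.
\end{equation}
Indeed, choose $z_m\in X^*$ with $\rho(y_m,z_m)\to0$. Then $z_m=u(z_m)\to x$ in $Q$, and hence in $X$.

For $k\geq1$, define $r_k\colon Q\to Q$ by $r_k(y)=(y_1,\ldots,y_k,0,0,\ldots)$.

\begin{definition}
For $x\in X^*$, an \emph{$(x,k)$-sequence} is a sequence in $X^*$ that converges in $Q$ to $r_k(x)$. A pseudometric $e\in\CPM(X)$ is \emph{flat at $x$} if, for all sufficiently large $k$, every $(x,k)$-sequence $(y_m)$ satisfies $e(y_m,x)\to0$. It is \emph{flat} if it is flat at every point of $X^*$. A continuous function $f\colon X\to\mathbb R$ is \emph{flat} if the pseudometric $|f(y)-f(z)|$ is flat.
\end{definition}

Since $X^*$ is dense in $Q$, $(x,k)$-sequences exist. They have no cluster point in $X$, because $X^*$ is closed in $X$ and $r_k(x)\notin X^*$. Consequently, \emph{a pseudometric that is flat at some point is not compatible}. The pseudometrics flat at $x$ form a convex cone.

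If $U$ is a neighborhood of $x$ in $X$, then for all large $k$ every $(x,k)$-sequence is eventually in $U$, since $r_k(x)\to x$. Flatness is therefore a local property. In particular, a function that is locally a continuous function of finitely many flat functions is flat. The functions $u_j$ are flat, and so is every continuous function vanishing on $X^*$.

\begin{lemma}\label{lem:dense}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $x\in X$ and every neighborhood $U$ of $x$, there is a flat function $f\colon X\to[0,1]$ that equals $1$ at $x$ and vanishes outside $U$.
\item The flat pseudometrics are dense in $\CPM(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\notin X^*$, take a function that vanishes outside $U\setminus X^*$. If $x\in X^*$, consider the flat function
\[
 f(y)=\max\Bigl\{0,\ 1-n\rho(y,X^*)-n\sum_{j\leq n}|u_j(y)-x_j|\Bigr\}.
\]
By \eqref{eq:convergence}, it vanishes outside $U$ when $n$ is large.

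(2) Let $e\in\CPM(X)$ and $\epsilon>0$. By (1), there are flat functions $f_i\colon X\to[0,1]$, $i\in\omega$, such that the sets $\{f_i>0\}$ are nonempty, have $e$-diameter at most $\epsilon$, and cover $X$. Pick $p_i\in\{f_i>0\}$, and put
\[
 g_i=\max\Bigl\{0,\ f_i-i\sum_{j<i}f_j\Bigr\}.
\]
If $j$ is least with $f_j(y)>0$, then $g_j(y)>0$, and all but finitely many $g_i$ vanish on the neighborhood $\{f_j>f_j(y)/2\}$ of $y$. Thus $\lambda_i=g_i/\sum_jg_j$ is a locally finite partition of unity by flat functions.

Choose a map $J\colon X\to\ell_\infty(X)$ with $\|J(y)-J(z)\|=e(y,z)$, and put $J'(y)=\sum_i\lambda_i(y)J(p_i)$. Then $\|J'(y)-J(y)\|\leq\epsilon$ for all $y$. The continuous pseudometric $\|J'(y)-J'(z)\|$ is flat and is within $2\epsilon$ of $e$.
\end{proof}

\subsection{Families that detect a projection}
The next lemma extends Lemma~\ref{lem:lower} from closed sets to $F_\sigma$ sets. It also makes the failure of compatibility survive the addition of any flat pseudometric.

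\begin{lemma}\label{lem:detect}
For every space $P$ and every $A\in\E_X(P)$, there is a continuous map $t\mapsto q_t$ from $P$ to $\CPM(X)$, with $q_t\leq1$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t\notin A$, then $q_t$ is compatible.
\item If $t\in A$, then $q_t$ is flat at some point of $X^*$.
\item For every $t$, each sequence in $X^*$ that converges in $Q$ is $q_t$-Cauchy.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\pr F$ with $F$ an $F_\sigma$ set. The projection $A'$ of the part of $F$ in $P\times(X\setminus X^*)$ is $F_\sigma$ in $P$. Replacing that part by $A'\times\{x_0\}$ for some $x_0\in X^*$, we may assume that $F=\bigcup_{n\geq1}F_n$, where the sets $F_n$ are closed in $P\times X^*$ and increase with $n$.

Let $G_n$ be the closure of $F_n$ in $P\times Q$, and put $G_{n,k}=(\mathrm{id}_P\times r_k)(G_n)$. This set is closed because $Q$ is compact. Fix a compatible metric on $P\times Q$, and define continuous functions on $P\times Q$ by
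\[
 \psi_{n,k}(t,y)=\min\bigl\{2^{-k},\ y_k,\ \dist\bigl((t,r_k(y)),G_{n,k}\bigr)\bigr\},
 \qquad
 \Phi_n=\sup_{k\geq1}\psi_{n,k}.
\]
We record two properties. First, for $x\in X^*$,
\begin{equation}\label{eq:zero}
 \Phi_n(t,x)=0\quad\Longleftrightarrow\quad(t,x)\in F_n.
\end{equation}
The implication from right to left is clear. If $\Phi_n(t,x)=0$, then, since every $x_k$ is positive, for each $k$ there is $z^k\in Q$ with $(t,z^k)\in G_n$ and $r_k(z^k)=r_k(x)$. As $z^k\to x$, we get $(t,x)\in G_n\cap(P\times X^*)=F_n$.

Second, $\psi_{n,k}(t,r_l(y))$ equals $\psi_{n,k}(t,y)$ for $k\leq l$ and vanishes for $k>l$. Since $\psi_{n,k}\leq2^{-k}$, it follows that
\begin{equation}\label{eq:stable}
 \Phi_n(t,r_l(y))=\Phi_n(t,y)
 \quad\text{whenever }\Phi_n(t,y)=0\text{ or }\Phi_n(t,y)>2^{-l}.
\end{equation}

Define a pseudometric $p_t\leq1$ on $Q$ by
\[
 p_t(y,z)=\sum_{n\geq1}2^{-n}\bigl(|\Phi_n(t,y)-\Phi_n(t,z)|+|\Phi_n(t,y)y_n-\Phi_n(t,z)z_n|\bigr).
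\]
It is jointly continuous in $(t,y,z)$. By compactness of $Q$, it depends continuously on $t$ in the supremum distance. For $y,z\in X$, put
\[
 q_t(y,z)=\tfrac12\bigl(p_t(u(y),u(z))+\rho_{X^*}(y,z)\bigr),
\]
where $\rho_{X^*}$ is obtained from $\rho$ by collapsing $X^*$. On $X^*$ we have $q_t=p_t/2$, which proves (c).

Let $t\notin A$, and suppose that $q_t(y_m,x)\to0$. If $x\notin X^*$, then $\rho_{X^*}(y_m,x)\to0$ already gives $y_m\to x$. If $x\in X^*$, it gives $\rho(y_m,X^*)\to0$. In this case every $\Phi_n(t,x)$ is positive by \eqref{eq:zero}, so $p_t(u(y_m),x)\to0$ forces $u_n(y_m)\to x_n$ for every $n$. Hence $y_m\to x$ by \eqref{eq:convergence}. This proves (a).

Let $t\in A$. Choose $x\in X^*$ with $(t,x)\in F$, and let $n_0$ be least with $(t,x)\in F_{n_0}$. For $n\geq n_0$ and every $l$, we have $\Phi_n(t,r_l(x))=\Phi_n(t,x)=0$ by \eqref{eq:zero} and \eqref{eq:stable}. There are only finitely many $n<n_0$. For these $n$ and all large $l$, the points $r_l(x)$ and $x$ have the same $n$th coordinate and, by \eqref{eq:stable}, the same value of $\Phi_n(t,\cdot)$. Thus $p_t(r_l(x),x)=0$ for all large $l$. Since $p_t$ is continuous on $Q^2$, the pseudometric $q_t$ is flat at $x$. This proves (b).
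\end{proof}

Together with Lemma~\ref{lem:upper}, this determines the complexity of $\Met(X)$ exactly.

\begin{corollary}
A subset of a space $P$ is a continuous inverse image of $\Deg(X)$ if and only if it belongs to $\E_X(P)$.
\end{corollary}

\subsection{Approximation by embeddings}
We first put \ref{Z1} in a form where the error is controlled on the domain.

\begin{lemma}\label{lem:embed}
Let $P$ be completely metrizable of weight at most $\cont$, and let $w_0\colon P\to\ell_\infty$ and $\delta\colon P\to(0,\infty)$ be continuous. There is a continuous $w\colon P\to\ell_\infty$ with $\|w(t)-w_0(t)\|\leq\delta(t)$ whose restriction to $P_n=\{\delta\geq1/n\}$ is a closed embedding for every $n\geq1$.
\end{lemma}

\begin{proof}
Put $P_0=\emptyset$, and suppose that $w_{n-1}\colon P\to\ell_\infty$ restricts to a $Z$-embedding of $P_{n-1}$. By \ref{Z1}, there is a $Z$-embedding $w'\colon P_n\to\ell_\infty$ that agrees with $w_{n-1}$ on $P_{n-1}$ and is within $2^{-n}/n$ of it. By Dugundji's theorem, $(w'-w_{n-1})/\delta$ extends to a continuous map $\theta$ on $P$ with $\|\theta\|\leq2^{-n}$. Put $w_n=w_{n-1}+\delta\theta$. The maps $w_n$ converge locally uniformly. Their limit $w$ satisfies the estimate and agrees with $w_n$ on $P_n$.
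\end{proof}

\begin{proposition}\label{prop:approx}
Let $d\in\Met(X)$, let $P$ be completely metrizable of weight at most $\cont$, and let $A\in\E_X(P)$. For continuous maps $g\colon P\to\PP_d$ and $\epsilon\colon P\to(0,\infty)$, there is a continuous $h\colon P\to\PP_d$ with the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\D(h(t),g(t))\leq\epsilon(t)$ for all $t\in P$.
\item\label{A2} $h^{-1}(\Deg(X))=A$.
\item\label{A3} For every $c>0$, the restriction of $h$ to $\{\epsilon\geq c\}$ is a $Z$-embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=\epsilon/6$. By Lemma~\ref{lem:dense}(2), the open sets $\{t\mid\D(g(t),e)<\delta(t)\}$, indexed by the flat $e\in\PP_d$, cover $P$. Let $(\mu_e)$ be a locally finite partition of unity subordinate to this cover, and put $g_1(t)=\sum_e\mu_e(t)e$. Then $g_1\colon P\to\PP_d$ is continuous, its values are flat, and $\D(g_1(t),g(t))<\delta(t)$. With $q_t$ from Lemma~\ref{lem:detect}, put $h_0(t)=g_1(t)+\delta(t)q_t$.

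By Lemma~\ref{lem:dense}(1), we may choose the functions $\beta_i$ in \eqref{eq:bumps} to be flat. Then every $v_\xi$ is flat. Define a continuous map
\[
 \Lambda\colon\PP_d\to\ell_\infty,\qquad
 \Lambda(e)=\bigl(e(a_i,a_0)-d(a_i,a_0)\bigr)_{i\geq1}.
\]
Apply Lemma~\ref{lem:embed} to $w_0(t)=\Lambda(h_0(t))+\delta(t)(1,1,\ldots)$ to obtain $w$. All coordinates of $\xi(t)=w(t)-\Lambda(h_0(t))$ lie in $[0,2\delta(t)]$. Define
\[
 h(t)=g_1(t)+\delta(t)q_t+v_{\xi(t)}.
\]
By \eqref{eq:bump-estimates}, $h$ is continuous, $\Lambda\circ h=w$, and $\D(h(t),g(t))\leq6\delta(t)$. This proves \ref{A1}.

If $t\notin A$, then $h(t)$ is compatible by \eqref{eq:sum}. If $t\in A$, then all three summands are flat at a common point, so $h(t)$ is not compatible. This proves \ref{A2}.

Since $\Lambda\circ h=w$ is a closed embedding on $\{\epsilon\geq c\}$, so is $h$. It remains to cover $h(P)$ by countably many $Z$-sets. Fix $x_0\in X^*$, and for each $k$ fix an $(x_0,k)$-sequence $\sigma_k$ with distinct terms. The set
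\[
 C_k=\{e\in\PP_d\mid\sigma_k\text{ is }e\text{-Cauchy}\}
\]
is closed. Flatness and Lemma~\ref{lem:detect}(c) give $h(P)\subseteq\bigcup_kC_k$. The terms of $\sigma_k$ form a closed discrete subset of $X$, so some continuous $f\colon X\to[0,1]$ alternates between $0$ and $1$ along $\sigma_k$. Put $b(y,z)=|f(y)-f(z)|$. For $\eta>0$, the map $e\mapsto e+\eta b$ moves points of $\PP_d$ by at most $\eta$ and avoids $C_k$. Hence $C_k$ is a $Z$-set, and \ref{A3} follows.
\end{proof}

\section{The classification theorem}\label{sec:class}
We use Proposition~\ref{prop:approx} to construct homeomorphisms, and then show that the relation $\preceq$ can be recovered from the spaces of metrics.

\subsection{Construction of homeomorphisms}
In the language of absorbing sets, the next lemma is a form of strong universality.

\begin{lemma}\label{lem:relative}
Let $X$ be separable and not $\sigma$-compact, and let $d\in\Met(X)$. Let $K_0\subseteq K$ be $Z$-sets in $\PP_d$, and let $A\in\E_X(K)$ satisfy $A\cap K_0=\Deg(X)\cap K_0$. For every open cover $\mathcal V$ of $\PP_d$, there is a $Z$-embedding $f\colon K\to\PP_d$ that is $\mathcal V$-close to the inclusion, fixes $K_0$ pointwise, and satisfies $f^{-1}(\Deg(X))=A$.
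\end{lemma}

\begin{proof}
Choose a continuous $\gamma\colon\PP_d\to(0,1]$ such that the closed ball of radius $\gamma(t)$ about each $t$ lies in a member of $\mathcal V$. For $t\in K$, put $\epsilon(t)=\min\{\gamma(t),\D(t,K_0)/2\}$. Apply Proposition~\ref{prop:approx} to $P=K\setminus K_0$, the set $A\cap P$, and the inclusion of $P$, to obtain $h$. Let $f$ be $h$ on $P$ and the identity on $K_0$.

Since $\D(f(t),t)\leq\epsilon(t)$ on $K$, the map $f$ is continuous and $\mathcal V$-close to the inclusion, and $f(P)\cap K_0=\emptyset$. By \ref{A3} it is injective, and by \ref{A2} we have $f^{-1}(\Deg(X))=A$.

Suppose that $f(t_m)$ converges. If $\epsilon(t_m)\to0$ along a subsequence, then this subsequence of $(t_m)$ converges, and its limit is in $K$. Otherwise $\epsilon(t_m)$ is eventually bounded away from $0$, and $(t_m)$ converges by \ref{A3}. Hence $f$ is a closed embedding. Its image is covered by $K_0$ and the $Z$-sets $h(\{\epsilon\geq1/n\})$, so it is a $Z$-set.
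\end{proof}

The following proof is the usual back-and-forth argument for absorbing pairs; compare \cite{bestvina-mogilski,brz}, and \cite{niemiec} for nonseparable absorbing sets.

\begin{proposition}\label{prop:unique}
Let $X$ and $Y$ be separable and not $\sigma$-compact, with $X\preceq Y$ and $Y\preceq X$. For all $d\in\Met(X)$ and $d'\in\Met(Y)$, there is a homeomorphism $h\colon\PP_d\to\PP_{d'}$ with $h(\CC(d))=\CC(d')$ and $h(d)=d'$.
\end{proposition}

\begin{proof}
Put $N=\PP_d\cap\Deg(X)$ and $N'=\PP_{d'}\cap\Deg(Y)$. By Lemma~\ref{lem:order}, the classes $\E_X$ and $\E_Y$ coincide. By Lemma~\ref{lem:upper}, they contain $N$ and $N'$.

Fix a bounded $\rho\in\Met(X)$, and let $Z_n$ be the closed set of all $e\in\PP_d$ with $\inf\{e(x,y)\mid\rho(x,y)\geq2^{-n}\}=0$. The maps $e\mapsto e+\eta\rho$, $\eta>0$, avoid $Z_n$. Thus the sets $Z_n$ are $Z$-sets, and they cover $N$. In the same way, $N'$ is covered by $Z$-sets $Z'_n\subseteq\PP_{d'}$.

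Call $(g,L)$ \emph{good} if $g\colon\PP_d\to\PP_{d'}$ is a homeomorphism, $L\subseteq\PP_d$ is a $Z$-set, and $g(L\cap N)=g(L)\cap N'$. By Lemma~\ref{lem:hilbert} and the homogeneity of Hilbert space, there is a good pair $(h_0,L_0)$ with $L_0=\{d\}$ and $h_0(d)=d'$.

Let $(g,L)$ be good, let $Z\subseteq\PP_d$ be a $Z$-set, and let $\eta>0$. We claim that there is a good pair $(\tilde g,L\cup Z)$ such that $\tilde g=g$ on $L$, and $\tilde g$ and $\tilde g^{-1}$ are within $\eta$ of $g$ and $g^{-1}$, respectively. Choose an open cover $\mathcal U$ of $\PP_{d'}$ such that $U$ and $g^{-1}(U)$ have diameter at most $\eta$ for all $U\in\mathcal U$. Take $\mathcal V$ from \ref{Z2}. Apply Lemma~\ref{lem:relative} for $Y$ to
\[
 K_0=g(L),\qquad K=g(L\cup Z),\qquad A=g(N)\cap K.
\]
The resulting $Z$-embedding extends to a homeomorphism $\varphi$ of $\PP_{d'}$ that is $\mathcal U$-close to the identity. Then $\tilde g=\varphi\circ g$ proves the claim.

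The claim also holds with the roles of $X$ and $Y$ exchanged. Using the two versions alternately, we obtain good pairs $(h_n,L_n)$ such that
\[
 L_n\subseteq L_{n+1},\qquad h_{n+1}=h_n\text{ on }L_n,\qquad
 Z_n\subseteq L_{2n+1},\qquad Z'_n\subseteq h_{2n+2}(L_{2n+2}),
\]
and $h_{n+1}$ and $h_{n+1}^{-1}$ are within $2^{-n}$ of $h_n$ and $h_n^{-1}$. By completeness, both sequences converge uniformly. Their limits are continuous and inverse to each other. The homeomorphism $h=\lim h_n$ agrees with $h_n$ on $L_n$. Since $N\subseteq\bigcup_nL_n$ and $N'\subseteq\bigcup_nh(L_n)$, we get $h(N)=N'$.
\end{proof}

\subsection{Recovering the relation $\preceq$}
The converse direction comes from extending a continuous map to a $G_\delta$ set.

\begin{proposition}\label{prop:necessary}
Let $X$ be noncompact and separable. If $\Met(X)$ embeds as a closed subspace of $\Met(Y)$, then $X\preceq Y$.
\end{proposition}

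\begin{proof}
Let $j\colon\Met(X)\to\Met(Y)$ be a closed embedding. Embed $X$ in $Q$, and put $Z=Q\setminus X$. Apply Lemma~\ref{lem:lower} with a bounded $d$, with $B=X$, and with $F$ the diagonal in $Q\times X$. We obtain a continuous $h\colon Q\to\CPM(X)$ with $h^{-1}(\Met(X))=Z$. By Kuratowski's theorem \cite[Theorem~3.8]{kechris}, $j\circ h|_Z$ extends to a continuous $f\colon G\to\CPM(Y)$, where $G$ is $G_\delta$ in $Q$ and $Z\subseteq G\subseteq\cl Z$.

Let $y\in G$ satisfy $f(y)\in\Met(Y)$, and choose $z_m\in Z$ converging to $y$. Then $j(h(z_m))\to f(y)$. Since $j$ is a closed embedding, $h(z_m)$ converges in $\Met(X)$. Its limit is $h(y)$, so $y\in Z$. Therefore $X\cap G=f^{-1}(\Deg(Y))$.

By Lemma~\ref{lem:upper}, $X\cap G=\bigcup_n\pr F_n$ with $F_n$ closed in $G\times Y$. The closure $\overline{F_n}$ in $Q\times Y$ has no new points in $G\times Y$, and $Q\setminus G$ is an $F_\sigma$ set contained in $X$. Hence
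\[
 X=(Q\setminus G)\cup\bigcup_n\pr\overline{F_n}\in\E_Y(Q).
\]
Lemma~\ref{lem:order} gives $X\preceq Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Proposition~\ref{prop:necessary} gives the necessity in \ref{T1} and \ref{T2}. Suppose that $X\preceq Y$.

If $Y$ is $\sigma$-compact, then so is $X$. By Theorem~\ref{thm:souslin} and Lemma~\ref{lem:hilbert}, both $\Met(X)$ and $\Met(Y)$ are topological sums of $\cont$ copies of $\ell_2(\cont)$. This proves \ref{T1}--\ref{T3} for $\sigma$-compact spaces.

Assume that $Y$ is not $\sigma$-compact. Lemmas~\ref{lem:order} and~\ref{lem:upper} give $\Deg(X)\in\E_Y(\CPM(X))$. Apply Proposition~\ref{prop:approx} for $Y$ with $P=\CPM(X)$, $A=\Deg(X)$, and constant $g$ and $\epsilon$. We obtain a closed embedding $h\colon\CPM(X)\to\CPM(Y)$ with $h^{-1}(\Met(Y))=\Met(X)$. This proves \ref{T1}.

If also $Y\preceq X$, then $X$ is not $\sigma$-compact. Match the $\cont$ components of $\Met(X)$ with those of $\Met(Y)$, and apply Proposition~\ref{prop:unique} to each matched pair. This proves \ref{T2}. When $X=Y$, the same construction can be made to send any given $d\in\Met(X)$ to any given $d'\in\Met(X)$, which completes the proof of \ref{T3}.
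\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
Regard the spaces as subsets of $Q$. If $X\preceq Y$ and $Y$ is $\sigma$-compact, or $\boldsymbol\Sigma^1_n$ for some $n\geq1$, then $X$ has the same property.

(1) This remark and \ref{T2} give the necessity. If $X$ is analytic and not $\sigma$-compact, then $X\preceq\N$. By Theorem~\ref{thm:hurewicz}(2), $X$ contains a closed copy of $\N$, so $\N\preceq X$.

(2) The cube $Q$ has $2^{\cont}$ noncompact subsets. For separable $Y$, there are at most $\cont$ $F_\sigma$ subsets of $Q\times Y$. By Lemma~\ref{lem:order}, at most $\cont$ subsets $X$ of $Q$ satisfy $X\preceq Y$. Now apply \ref{T2}.

(3) The opening remark shows that $n(X)$ is an invariant. The case $n(X)=n(Y)=0$ is immediate from \ref{T2}, and the case $n(X)=n(Y)=1$ is (1). Let $n(X)=n(Y)=n\geq2$. The space $X$ is a continuous image of a $\boldsymbol\Pi^1_{n-1}$ set $W\subseteq2^\omega$. Choose a continuous surjection $\pi\colon2^\omega\to Q$. The projective set $\pi^{-1}(Y)$ is not $\boldsymbol\Sigma^1_{n-1}$, so it is not a continuous inverse image of $2^\omega\setminus W$. Wadge's lemma, which holds for projective sets under projective determinacy, gives a continuous $g\colon2^\omega\to2^\omega$ with $W=(\pi\circ g)^{-1}(Y)$. Thus $W$ is homeomorphic to the closed subset $\{(w,y)\mid\pi(g(w))=y\}$ of $2^\omega\times Y$, and $X\preceq Y$. By symmetry, $Y\preceq X$.
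\end{proof}

Our last remark shows that separability cannot be dropped from \ref{T2}.

\begin{remark}\label{rem:nonseparable}
Let $X$ be discrete of cardinality $\aleph_1$. Let $Y=(X\times\omega)\cup\{\infty\}$, where the points of $X\times\omega$ are isolated and the sets $\{(x,m)\mid m\geq n\}\cup\{\infty\}$ form a neighborhood base at $\infty$. The space $Y$ is metrizable, is a continuous image of $X$, and contains a closed copy of $X$. Thus $X\preceq Y$ and $Y\preceq X$.

Every pseudometric within $1/2$ of the $\{0,1\}$-valued metric on $X$ is compatible, so $\Met(X)$ has a nonempty completely metrizable open subset. On the other hand, every neighborhood of $\infty$ is nonseparable. By Proposition~\ref{prop:nonanalytic}, applied to small balls about $\infty$, every nonempty open subset of $\Met(Y)$ has a closed separable subspace that is not analytic. No such open subset is completely metrizable. Hence $\Met(X)$ and $\Met(Y)$ are not homeomorphic.
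\end{remark}

\end{document}
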